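\documentclass[10pt,a4paper]{article}
\usepackage{titlesec,amsfonts,amsthm,amssymb,amsmath,enumerate,a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\z}{\zeta}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{0.5em}{}

\begin{document}
\title{\textbf{Regular functions in Hilbert spaces with a contractive backward shift}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
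Aleman and Malman proved that disk algebra functions are dense in every Hilbert space of analytic functions with a normalized kernel and a contractive backward shift. We determine which spaces can replace the disk algebra. A Banach space which contains the polynomials, and is separable or has the Fatou property, can do so if and only if its Cauchy dual lies in the Nevanlinna class. In particular, functions whose Taylor series converge with uniformly bounded $r$-variation are always dense if $r>2$. We show that this fails for $r=2$, even in model spaces. We also treat kernels which are not normalized and functions with values in $\ell^2$.
\end{abstract}

\section{Introduction}

Let $\h$ be a Hilbert space of analytic functions in the unit disk $\D$, and write $Lf(z)=(f(z)-f(0))/z$. Following Aleman and Malman \cite{am}, we consider three conditions:
\begin{enumerate}[({A.}1)]
\item evaluations at points of $\D$ are bounded on $\h$,
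\item $L$ is a contraction of $\h$ into itself,
\item $1\in\h$, and $\langle f,1\rangle_\h=f(0)$ for all $f\in\h$.
\end{enumerate}
The kernel of such a space has the form $(1-\sum_i b_i(z)\overline{b_i(\lambda)})/(1-\overline\lambda z)$. The least possible number of functions $b_i$ is the \textit{rank} of $\h$, and it does not exceed $\dim(I-LL^*)\h$ \cite[Proposition 2.1]{am}. The main theorem of \cite{am} says that disk algebra functions are dense in every closed $L$-invariant subspace of $\h$. It extends Aleksandrov's theorem \cite{aleks} for the model spaces $K_\theta=H^2\ominus\theta H^2$ and the result of \cite{am0} for de Branges-Rovnyak spaces. Our aim is to find out exactly how much regularity can be demanded of the approximants.

Let $X$ be a Banach space of analytic functions in $\D$, so that norm convergence implies locally uniform convergence. Assume that $X$ contains the polynomials, which is clearly necessary for our purpose. The \textit{Cauchy dual} $X'$ consists of the power series
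\[F_\ell(z)=\sum_{n\ge0}\ell(z^n)z^n,\qquad \ell\in X^*.\]
The strongest positive result known to us is due to Limani and Malman \cite{lm1}. Under some standing assumptions on $X$, they prove that $X\cap K_\theta$ is dense in every $K_\theta$ if $X'$ embeds in $H^p$ for some $p>0$. By a theorem of Vinogradov \cite{vin}, this applies to the space $U_a$ of uniformly convergent Taylor series, and they point out that the result for $U_a$ extends to all spaces satisfying (A.1)-(A.3). On the other hand, some model spaces contain no non-zero function from the Wiener algebra. This was deduced in \cite{lm2} from \cite{afs}. See \cite{ds,lim} for related negative results.

Our main theorem gives a necessary and sufficient condition. We denote by $\N$ the Nevanlinna class. The space $X$ has the \textit{Fatou property} if $\|f\|_X\le\liminf\|f_j\|_X$ whenever $f_j,f\in X$ and $f_j\to f$ locally uniformly.

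\begin{thm}\label{main}
Let $X$ be a Banach space of analytic functions which contains the polynomials, and which is separable or has the Fatou property. The following are equivalent.
\begin{enumerate}[(i)]
\item $X'\subset\N$.
\item $X\cap\M$ is dense in $\M$ for every closed $L$-invariant subspace $\M$ of a space satisfying (A.1)-(A.3).
\item Every infinite dimensional space satisfying (A.1)-(A.3) and of rank at most two contains a non-constant function from $X$.
\end{enumerate}
\end{thm}

So if density fails in one space, there is another in which only the constants belong to $X$. Separability or the Fatou property is needed only for (iii) $\Rightarrow$ (i). We do not know whether it can be dropped there, and our proof does not decide whether rank one would suffice in (iii).

The gap between the Wiener algebra and $U_a$ is filled by a natural scale. For $1\le r<\infty$, let $\V_r$ consist of the analytic functions for which
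\[\|f\|_{\V_r}=\sup_{\z\in\T}\ \sup_{\mathcal I}\Big(\sum_{I\in\mathcal I}\Big|\sum_{n\in I}\widehat f(n)\z^n\Big|^r\Big)^{1/r}<\infty .\]
Here $\T$ is the unit circle, and $\mathcal I$ runs over the finite families of disjoint finite intervals of non-negative integers. Then $\V_1$ is the Wiener algebra, while for $r=\infty$ one would obtain the norm of $U_a$, up to equivalence. We find the exact threshold on this scale. The positive part holds for functions with values in $E$, which will always denote $\C^d$ or $\ell^2$.

\begin{thm}\label{var}
\begin{enumerate}[(a)]
\item Let $\h\subset H^2(E)$ be a Hilbert space which satisfies (A.1) and (A.2). The functions in $\h$ whose Taylor series converge in the norm of $\V_r$ for every $r>2$ are dense in $\h$.
\item There is a singular inner function $\theta$ such that $K_\theta\cap\V_2=\{0\}$.
\end{enumerate}
\end{thm}

Part (a) covers all the subspaces $\M$ in Theorem \ref{main}, and it strengthens the result for $U_a$ even when $\M=K_\theta$. In \cite{am} the space $E$ has finite dimension. The case $E=\ell^2$ lets us answer a question posed there about $M_z$-invariant subspaces of infinite index (Corollary \ref{index}).

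Finally, we describe what happens without (A.3). The contraction $L$ induces a reducing decomposition $\h=\h_a\oplus\h_s$, where $L|\h_s$ is unitary with singular spectral measure and $L|\h_a$ has an absolutely continuous unitary dilation.

\begin{thm}\label{nonorm}
Let $X$ be a Banach space of analytic functions which contains the polynomials and satisfies $X'\subset\N$. If $\h$ satisfies (A.1) and (A.2), then $X\cap\h_a$ is dense in $\h_a$. If moreover $X\subset H^1$, then the closure of $X\cap\h$ equals $\h_a$.
\end{thm}

Sufficiency is proved in Section \ref{suff}. The use of the Krein-Smulian theorem together with bounded cut-off functions comes from \cite{am}, and it appears also in \cite{lm1}. Here it is applied to a concave functional, which removes the need for a functional model. Necessity is proved in Section \ref{nec} by a category argument, and Section \ref{appl} contains the applications.

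\section{Basic structure}

\subsection{Notation.}
Normalized Lebesgue measure on $\T$ is denoted by $m$. The norm of $x\in E$ is $|x|$, and $x\cdot y=\sum x_iy_i$. For $\psi\in L^1(E)$ and $G\in H^\infty(E)$, or for $\psi\in L^2(E)$ and $G\in H^2(E)$, we use the bilinear pairing
\[[\psi,G]=\int_\T\psi(\z)\cdot G(\overline\z)\,dm(\z).\]
If one entry is a polynomial, this is the finite sum $\sum_{n\ge0}\widehat\psi(n)\cdot\widehat G(n)$, which makes sense for any power series in the other entry. Approximating $\psi$ by trigonometric polynomials, we see that
\begin{equation}\label{wk}
[\psi,G_j]\to[\psi,G]\quad\text{if } \sup_j\|G_j\|_\infty<\infty \text{ and } \widehat{G_j}(n)\to\widehat G(n)\text{ weakly for each } n.
\end{equation}
For scalar $\phi\in H^\infty$ and $\psi\in L^1(E)$, or for $\phi,\psi\in H^2$, define the analytic function $T_\phi\psi$ by requiring that $[T_\phi\psi,q]=[\psi,\phi q]$ for all polynomials $q$. Thus $T_z=L$ on $H^2$. For $a\in H^\infty$ the operator $T_a$ is bounded on $H^2$, and
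\[[T_ah,\phi]=[h,a\phi],\qquad T_\phi T_ah=T_{a\phi}h,\qquad h,\phi\in H^2.\]

\subsection{Functional calculus.}
Let $\h$ be a space of $E$-valued functions satisfying (A.1) and (A.2). We recall some facts from \cite[Chapters I-III]{nf}. For $f,k\in\h$ there is a measure $\mu$ on $\T$ with $\langle L^nf,k\rangle=\int\overline\z^{\,n}d\mu$ for $n\ge0$. It can be taken absolutely continuous if $f\in\h_a$, and singular if $f\in\h_s$. For $\phi\in H^\infty$, the formula $\langle\phi(L)f,k\rangle=\int\phi(\overline\z)\,d\mu$ defines an operator on $\h_a$ of norm at most $\|\phi\|_\infty$. If $\|\phi_j\|_\infty\le1$ and $\phi_j(0)\to1$, then $\phi_j\to1$ in $L^2$. Hence $\phi_j(L)f\to f$ weakly, and also in norm because $\|\phi_j(L)f\|\le\|f\|$.

\begin{prop}\label{calc}
\begin{enumerate}[(i)]
\item If $f\in\h\cap H^1(E)$, then $f\in\h_a$ and $\phi(L)f=T_\phi f$ for $\phi\in H^\infty$.
\item If $E=\C$ and $f\in\h_a$, there is $\psi\in L^1$ such that $\phi(L)f=T_\phi\psi$ for $\phi\in H^\infty$.
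\item If $E=\C$ and (A.3) holds, then $\h\subset H^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $x\in E$, and let $k\in\h$ represent the functional $g\mapsto g(0)\cdot x$, so that $\langle L^ng,k\rangle=\widehat g(n)\cdot x$. For (ii), take $x=1$ and let $\psi$ be the density of $\mu$.

For (i), write $f=f_a+f_s$ and let $\mu_a,\mu_s$ be the corresponding measures. The measure $\mu_a+\mu_s-(f\cdot x)\,dm$ annihilates $\overline\z^{\,n}$ for $n\ge0$. By the F. and M. Riesz theorem it is absolutely continuous, so $\mu_s=0$. As $x$ is arbitrary, $f_s=0$. Moreover, $\mu_a$ and $(f\cdot x)\,dm$ agree on $\phi(\overline\z)\overline\z^{\,n}$ for $n\geq 0$, which gives the formula.

Under (A.3) we have $\|f\|^2=|f(0)|^2+\|f-f(0)\|^2\ge|f(0)|^2+\|Lf\|^2$, and iteration yields (iii).
\end{proof}

\subsection{The Nevanlinna and Smirnov classes.}
For an analytic function $F:\D\to E$ and $R>0$, put
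\[\tau_R(F)=\sup_{0<\rho<1}\int_\T\log^+\frac{|F(\rho\z)|}{R}\,dm(\z).\]
A scalar function $F$ lies in $\N$ if and only if $\tau_1(F)<\infty$. It lies in the Smirnov class $\N^+$ if and only if $\tau_R(F)\to0$ as $R\to\infty$, and then $\tau_R(F)=\int\log^+(|F|/R)\,dm$ (see \cite{duren}). Functions with $\tau_1\le C$ are locally uniformly bounded. So if $\tau_1(F_j)\le C$ and the coefficients of $F_j$ converge weakly to those of a power series $F$, then $F$ is analytic in $\D$, and Fatou's lemma gives
\begin{equation}\label{lsc}
\tau_R(F)\le\liminf_j\tau_R(F_j).
\end{equation}

\begin{lemma}\label{cut}
If $\tau_R(F)<\infty$, there is a scalar $b\in H^\infty$ with $\|b\|_\infty\le1$, $b(0)\ge e^{-\tau_R(F)}$ and $\|bF\|_\infty\le R$.
\end{lemma}

\begin{proof}
Let $b_\rho$ be the outer function with $b_\rho(0)>0$ and modulus $\min(1,R/|F(\rho\z)|)$ on $\T$. Then $b_\rho(0)\ge e^{-\tau_R(F)}$ and $|b_\rho(z)F(\rho z)|\le R$ in $\D$. Take a limit point as $\rho\to1$.
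\end{proof}

We call $b$ a \textit{cut-off} for $F$ at level $R$. The next lemma says that, for absolutely convex sets, boundedness in $\N$ implies uniform integrability.

\begin{lemma}\label{convex}
Let $K\subset\N^+$ be absolutely convex, with $M=\sup_K\tau_1<\infty$. Then $\sup_K\tau_R\to0$ as $R\to\infty$. Consequently, every coefficientwise limit of a sequence in $K$ belongs to $\N^+$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$ and $G\in K$ with $\tau_1(G)>M-t$. For $F\in K$, put $u=\log^+((1-t)|G|)$ and $v=\log^+(t|F|)$ on $\T$. By subharmonicity,
\[\int_\T\log^+|\alpha+\lambda\beta|\,dm(\lambda)\ge\log^+\max(|\alpha|,|\beta|),\qquad \alpha,\beta\in\C.\]
Since $(1-t)G+t\lambda F\in K$ for $\lambda\in\T$, it follows that $\int\max(u,v)\,dm\le M$. Also $\int u\,dm\ge M-t+\log(1-t)$. Therefore $\int(v-u)^+dm\le t-\log(1-t)$, and for $R\ge1/t$ we obtain
\[\tau_R(F)=\int(v-\log tR)^+dm\le\int(u-\log tR)^+dm+t-\log(1-t).\]
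The right-hand side does not depend on $F$. Let $R\to\infty$ and then $t\to0$. The last assertion follows from \eqref{lsc}.
\end{proof}

\section{The density theorem}\label{suff}

\subsection{Cauchy duals.}
Let $X$ be a Banach space of $E$-valued analytic functions which contains the $E$-valued polynomials, and let $X_0$ be their closure in $X$. By the closed graph theorem the maps $x\mapsto z^nx$ from $E$ to $X$ are bounded. Hence $X_0$ is separable, and each $\ell\in X_0^*$ determines a power series $F_\ell$ such that $\ell(q)=[q,F_\ell]$ for polynomials $q$. We will work with the condition
\begin{equation}\label{U}
\text{every $F_\ell$ is analytic in $\D$, and}\quad \eta(R):=\sup_{\|\ell\|\le1}\tau_R(F_\ell)\to0\quad\text{as }R\to\infty.
\end{equation}
We repeatedly use the Krein-Smulian theorem in this form: a convex subset of the dual of a separable Banach space is weak-star closed if it is weak-star sequentially closed.

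\begin{prop}\label{self}
If $E=\C$ and $X'\subset\N$, then \eqref{U} holds. In particular, $X'\subset\N^+$.
\end{prop}

\begin{proof}
By the Hahn-Banach theorem, $X_0'=X'$. Since each $F_\ell$ converges in $\D$, the uniform boundedness principle gives $\sup_n\rho^n\|z^n\|_X<\infty$ for $\rho<1$. So the sets $\{\ell\in X_0^*:\tau_1(F_\ell)\le n\}$ are closed, and by Baire's theorem one of them has an interior point. We have
\[\tau_1(F-G)\le\tau_1(F)+\tau_1(G)+\log2,\qquad \tau_1(cF)\le\tau_1(F)+\log^+|c|.\]
Hence $\tau_1(F_\ell)$ is bounded on the unit ball of $X_0^*$. By Lemma \ref{convex}, the subspace $Z=\{\ell:F_\ell\in\N^+\}$ is weak-star sequentially closed, and thus weak-star closed. It contains the coefficient functionals, which separate the points of $X_0$. So $Z=X_0^*$, and Lemma \ref{convex} gives \eqref{U}.
\end{proof}

For example, let $a$ be a bounded outer function and $X=T_aH^2$ with the range norm. Then $X'=a^{-1}H^2$, which satisfies \eqref{U} but need not lie in any $H^p$.

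\subsection{A correction theorem.}
The density results rest on the following statement, which involves no space $\h$.

\begin{thm}\label{corr}
Assume \eqref{U}. Let $0<\epsilon<1$, and choose $R$ with $e^{-\eta(R)}>1-\epsilon$. For every $\psi\in L^1(E)$ there is a scalar $\phi\in H^\infty$ such that
\[\|\phi\|_\infty\le1,\qquad\Re\phi(0)\ge1-\epsilon,\qquad T_\phi\psi\in X_0,\qquad\|T_\phi\psi\|_X\le2R\|\psi\|_1.\]
\end{thm}

\begin{proof}
We may assume that $\|\psi\|_1=1$. Call a scalar $a\in H^\infty$ \textit{admissible} for $\ell\in X_0^*$ if $\|a\|_\infty\le1$, $\Re a(0)>1-\epsilon$ and $aF_\ell\in H^\infty(E)$. Define
\[p(\ell)=\inf\{\Re[\psi,aF_\ell]:a\text{ is admissible for }\ell\}.\]
We have $p(0)=0$ and $p(t\ell)=tp(\ell)$ for $t>0$. If $\|\ell\|\le1$, a cut-off for $F_\ell$ at level $R$ is admissible, so $p(\ell)\le R$. The value $-\infty$ is allowed.

We first check that $p$ is superadditive. Let $a$ be admissible for $\ell_1+\ell_2$, and let $b$ be the product of cut-offs for $F_{\ell_1}$ and $F_{\ell_2}$ at level $R'$. As $R'\to\infty$ we have $b(0)\to1$, so that $b\to1$ boundedly and pointwise in $\D$. For large $R'$ the function $ab$ is admissible for both $\ell_1$ and $\ell_2$. By \eqref{wk},
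\[p(\ell_1)+p(\ell_2)\le\Re[\psi,b\,aF_{\ell_1+\ell_2}]\to\Re[\psi,aF_{\ell_1+\ell_2}].\]
Thus $p(\ell_1)+p(\ell_2)\le p(\ell_1+\ell_2)$, and
\[\Gamma=\{(\ell,t)\in X_0^*\times\mathbb R:t\le p(\ell)\}\]
is a convex cone.

Next we show that $\Gamma$ is weak-star closed. Let $(\ell_j,t_j)\in\Gamma$ converge weak-star to $(\ell,t)$. After scaling, we may assume $\|\ell_j\|\le1$. Let $a$ be admissible for $\ell$, and let $b_j$ be a cut-off for $F_{\ell_j}$ at level $R'$. If $R'$ is large, then $ab_j$ is admissible for $\ell_j$ for every $j$. Pass to a subsequence along which $b_j\to b$ locally uniformly. Then $b(0)\ge e^{-\eta(R')}$. The functions $ab_jF_{\ell_j}$ are bounded by $R'$, and their coefficients converge weakly to those of $abF_\ell$. By \eqref{wk},
\[t\le\lim_j\Re[\psi,ab_jF_{\ell_j}]=\Re[\psi,b\,aF_\ell].\]
Letting $R'\to\infty$ we get $t\le\Re[\psi,aF_\ell]$. Hence $t\le p(\ell)$, and the Krein-Smulian theorem proves the claim.

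The cone $\Gamma$ is disjoint from the weak-star compact convex set $\{\|\ell\|\le1\}\times\{2R\}$. By separation, there are $g\in X_0$ and $s\in\mathbb R$ such that
\[st\le\Re\ell(g)\quad\text{for }(\ell,t)\in\Gamma,\qquad 2Rs>\Re\ell(g)\quad\text{for }\|\ell\|\le1.\]
Taking $\ell=0$ shows that $s>0$, so we may assume $s=1$. Then $\|g\|_X\le2R$, and $p(\ell)\le\Re\ell(g)$ for all $\ell$.

Apply this to $\ell=[\,\cdot\,,q]$, where $q$ is a polynomial. With $K=\{\phi\in H^\infty:\|\phi\|_\infty\le1,\ \Re\phi(0)\ge1-\epsilon\}$, we find
\[\inf_{\phi\in K}\Re[T_\phi\psi,q]\le\Re[g,q].\]
The set $K$ is convex and weak-star compact. So $\{T_\phi\psi:\phi\in K\}$ is convex and compact in the topology defined on analytic functions by the functionals $[\,\cdot\,,q]$. By the Hahn-Banach theorem it contains $g$.
\end{proof}

\subsection{Proof of density.}
Combining Theorem \ref{corr} with Proposition \ref{calc} and the remarks preceding it, we obtain the following result.

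\begin{cor}\label{dense}
Assume \eqref{U}, and let $\h$ be a space of $E$-valued functions satisfying (A.1) and (A.2). Suppose that $f\in\h\cap H^1(E)$, or that $E=\C$ and $f\in\h_a$. Then there are $\phi_j$ in the unit ball of $H^\infty$ such that $\phi_j(L)f\in X_0\cap\h_a$ and $\phi_j(L)f\to f$ in $\h$.
\end{cor}

Theorem \ref{nonorm} follows from this, Proposition \ref{self} and Proposition \ref{calc}(i). So does (i) $\Rightarrow$ (ii) of Theorem \ref{main}, since $\M$ satisfies (A.1) and (A.2) and lies in $H^2$. The implication (ii) $\Rightarrow$ (iii) is trivial.

\section{Necessity of the Nevanlinna condition}\label{nec}

In this section all functions are scalar, $X$ contains the polynomials, and we assume (iii) of Theorem \ref{main}. A property holds for \textit{generic} $h\in H^2$ if it holds on a residual set. For instance, generic $h$ is cyclic for $L$ \cite{dss}. Note that $h$ is cyclic if and only if $T_\phi h\ne0$ for all non-zero $\phi\in H^2$. Hence $T_ah$ is cyclic whenever $h$ is cyclic and $a\in H^\infty$ is non-zero.

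\subsection{Spaces of rank two.}
Condition (iii) is used only through the next lemma.

\begin{lemma}\label{ranktwo}
If $f\in H^2$ is cyclic for $L$, then $T_\phi f\in X$ for some non-zero $\phi\in H^2$.
\end{lemma}

\begin{proof}
Consider the pairs $(g,\phi)\in H^2\oplus H^2$ for which $g-T_\phi f$ is constant. They form a closed subspace, which is infinite dimensional because every $\phi\in H^\infty$ occurs. By cyclicity, $g$ determines $\phi$, and $g$ is constant exactly when $\phi=0$. Let $\h$ be the space of these functions $g$, with
\[\|g\|_\h^2=\|g\|_2^2+\|\phi\|_2^2.\]
Conditions (A.1) and (A.3) are clear. The pair corresponding to $Lg$ is $(Lg,z\phi)$. Hence $\|Lg\|_\h^2=\|g\|_\h^2-|g(0)|^2$, and (A.2) holds.

This identity also shows that $L$ is a partial isometry, so $I-LL^*$ is the projection onto $\h\ominus L\h$. A pair $(g,\phi)$ lies in the range of $L$ if $\phi(0)=0$ and $g=T_\phi f$, for it is then the image of $(zg,L\phi)$. These are two linear conditions, so $\h$ has rank at most two. By (iii), some non-constant $g\in\h$ belongs to $X$. The corresponding $\phi$ is non-zero, and $T_\phi f\in X$ because $X$ contains the constants.
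\end{proof}

\subsection{Generic vectors.}
The following argument is a version of the hypercyclicity criterion (see \cite{gs}). Put $k_\lambda(z)=(1-\lambda z)^{-1}$, so that $[k_\lambda,\phi]=\phi(\lambda)$.

\begin{lemma}\label{generic}
Let $u_j\in H^\infty$ tend to zero coefficientwise.
\begin{enumerate}[(i)]
\item For generic $h\in H^2$ we have $\liminf_j\|T_{u_j}h\|_2=0$.
\item If $\tau_1(u_j)\to\infty$ and $\lambda\in\D$, then $\liminf_j\|T_{u_j}h-k_\lambda\|_2=0$ for generic $h\in H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=0$ in case (i) and $v=k_\lambda$ in case (ii). It suffices to find $h_j\to0$ with $T_{u_j}h_j\to v$. Indeed, then $T_{u_j}(q+h_j)\to v$ for every polynomial $q$, and so each of the open sets $\bigcup_{j\ge n}\{h:\|T_{u_j}h-v\|_2<1/n\}$ is dense.

In case (i) take $h_j=0$. In case (ii), let $O_j$ be outer with $|O_j|^2=1+|u_j|^2$ on $\T$. The harmonic function $\log|O_j|$ is non-negative, and its value at $0$ is at least $\tau_1(u_j)$. By Harnack's inequality, $\epsilon_j=\|k_\lambda\|_2/|O_j(\lambda)|\to0$. For $\phi\in H^2$ we have
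\[|\phi(\lambda)|\le\epsilon_j\|O_j\phi\|_2=\epsilon_j\big(\|\phi\|_2^2+\|u_j\phi\|_2^2\big)^{1/2}.\]
Hence there are $e_j,h_j\in H^2$ of norm at most $\epsilon_j$ such that $\phi(\lambda)=[e_j,\phi]+[h_j,u_j\phi]$ for all $\phi$. This means that $T_{u_j}h_j=k_\lambda-e_j$.
\end{proof}

\subsection{Tame functionals.}
A functional on $X$ need not be computable from its values on the polynomials. We single out those for which this is generically possible. Let $\mathcal O$ be the set of outer functions in the unit ball of $H^\infty$.

\begin{definition}
A functional $\ell\in X^*$ is \textit{tame} if there is $a_\ell\in\mathcal O$ with $a_\ell F_\ell\in H^\infty$ and with the following property. For each $a\in\mathcal O\cap a_\ell H^\infty$, generic $h\in H^2$ satisfies
\begin{equation}\label{tame}
\ell(T_{a\phi}h)=[T_{aF_\ell}h,\phi]\quad\text{for all }\phi\in H^2\text{ such that }T_{a\phi}h\in X.
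\end{equation}
\end{definition}

The tame functionals form a linear space. It contains $[\,\cdot\,,q]$ for every polynomial $q$, and $F_\ell\in\N^+$ for all its members. Note also that any sequence $a_j\in\mathcal O$ has a common multiple $a\in\mathcal O\cap\bigcap_ja_jH^\infty$. To see this, take $|a|=\prod_j\min(1,R_j|a_j|)$ on $\T$, with $R_j$ so large that $\int\log\min(1,R_j|a_j|)\,dm>-2^{-j}$.

\begin{lemma}\label{limit}
If tame functionals $\ell_j$ converge weak-star to $\ell$, and $F_\ell\in\N^+$, then $\ell$ is tame.
\end{lemma}

\begin{proof}
Choose a common multiple $a_\ell\in\mathcal O$ of the $a_{\ell_j}$ such that $a_\ell F_\ell$ is bounded, and let $a\in\mathcal O\cap a_\ell H^\infty$. Apply Lemma \ref{generic}(i) to $u_j=a(F_{\ell_j}-F_\ell)$. For generic $h$, the identity \eqref{tame} holds for every $\ell_j$, and $T_{aF_{\ell_j}}h\to T_{aF_\ell}h$ along a subsequence. In the limit we obtain \eqref{tame} for $\ell$.
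\end{proof}

\begin{lemma}\label{bound}
The numbers $\tau_1(F_\ell)$ are bounded as $\ell$ runs over the tame functionals of norm at most $1$.
\end{lemma}

\begin{proof}
Suppose that $\ell_j$ are tame, $\|\ell_j\|\le1$ and $M_j=\tau_1(F_{\ell_j})\to\infty$. Replacing $\ell_j$ by $e^{-M_j/2}\ell_j$, we may assume in addition that $\|\ell_j\|\to0$. Let $a\in\mathcal O$ be a common multiple of the $a_{\ell_j}$, and put $u_j=aF_{\ell_j}\in H^\infty$. Then $u_j\to0$ coefficientwise, and
\[\tau_1(u_j)\ge\tau_1(F_{\ell_j})+\int\log|a|\,dm\to\infty.\]
By Baire's theorem there is a cyclic $h$ which satisfies \eqref{tame} for all $\ell_j$, as well as the conclusion of Lemma \ref{generic}(ii) for $\lambda=\frac12,\frac13,\ldots$. Lemma \ref{ranktwo}, applied to $f=T_ah$, gives a non-zero $\phi\in H^2$ with $g=T_{a\phi}h\in X$. Now
\[[T_{u_j}h,\phi]=\ell_j(g)\to0.\]
For each $n\ge2$, a subsequence of the left-hand side tends to $\phi(1/n)$. Hence $\phi=0$, a contradiction.
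\end{proof}

\subsection{Proof of (iii) $\Rightarrow$ (i).}
Suppose first that $X$ is separable, and let tame functionals $\ell_j$ converge weak-star to $\ell$. They are bounded in norm, so Lemmas \ref{bound} and \ref{convex} show that $F_\ell\in\N^+$. By Lemma \ref{limit}, $\ell$ is tame. The space of tame functionals is therefore weak-star closed. Since it separates the points of $X$, it equals $X^*$, and so $X'\subset\N^+$.

Suppose next that $X$ has the Fatou property. Its unit ball is then closed in $X$ for locally uniform convergence. By the Hahn-Banach theorem, the functionals which are continuous for that topology are norming. Each of them has the form $\sum c_n\widehat g(n)$ with geometrically decaying $c_n$, and so is a norm limit in $X^*$ of functionals $[\,\cdot\,,q]$. By the bipolar theorem, the functionals $[\,\cdot\,,q]$ of norm at most $1$ are weak-star dense in the unit ball of $X^*$. If $\|\ell\|\le1$, then $F_\ell$ is thus a coefficientwise limit of a sequence of such polynomials $q$. Lemma \ref{bound} and \eqref{lsc} give $F_\ell\in\N$. This completes the proof of Theorem \ref{main}. \qed

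\section{Applications of the density theorem}\label{appl}

\subsection{Variation of order $r>2$.}
Convergence in $\V_r$ is strictly stronger than uniform convergence. For example, take $Q_k=2^{-m_k}(1+z)^{m_k}(1-z^{m_k+1})$, with $m_k$ growing so fast that $\sum|Q_k|$ is bounded on $\T$. If $n_k$ grows fast enough, then $\sum_{k\ge2}z^{n_k}Q_k/\log k$ lies in $U_a$. At $\z=1$ it has infinite $r$-variation for every $r<\infty$.

Fix $r>2$. Constants denoted by $C$ may depend on $r$. For $f\in L^2(E)$, put
\[Wf(x)=\sup_{\mathcal I}\Big(\sum_{I\in\mathcal I}\Big|\sum_{n\in I}\widehat f(n)e^{inx}\Big|^r\Big)^{1/r},\]
where the disjoint intervals are now taken in $\mathbb Z$. By the theorem of Oberlin, Seeger, Tao, Thiele and Wright \cite[Theorem 1.1]{osttw}, the $r$-variation of the symmetric Fourier partial sums is bounded on $L^p(\T)$ for $r/(r-1)<p<\infty$. We take $p=2$, and apply this to the analytic and antianalytic parts of each coordinate $f_i$. Minkowski's inequality gives $(Wf)^2\le\sum_i(Wf_i)^2$, and so
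\begin{equation}\label{carl}
\|Wf\|_2\le C\|f\|_2,\qquad f\in L^2(E).
\end{equation}
As in Vinogradov's theorem, we need a dual estimate of weak type. On the line, such an estimate can be extracted from the sparse bound of \cite{ddu}. We give a direct proof on the circle, based on the following inequality.

\begin{lemma}\label{harnack}
Let $0<\delta\le1/2$ and $|y-x|\le\delta$. If $f\in L^2(E)$ vanishes at $e^{it}$ for $|t-x|<4\delta$, then $Wf(y)\le C\,Wf(x)$.
\end{lemma}

\begin{proof}
Assume that $x=0$, and regard functions on $\T$ as functions of $t\in[-\pi,\pi]$. For a sequence $u$ on $\mathbb Z$, let $\|u\|_V$ be the supremum of $(\sum_k|u(n_k)-u(n_{k-1})|^r)^{1/r}$ over all finite increasing sequences $n_k$. Let $u$ and $v$ be the sequences of Fourier coefficients of $f/(1-e^{it})$ and $f/(1-e^{i(t-y)})$, and put $w(n)=e^{iny}v(n)$. Then
\[u(n)-u(n-1)=\widehat f(n),\qquad w(n)-w(n-1)=\widehat f(n)e^{iny}.\]
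Hence $Wf(0)=\|u\|_V$ and $Wf(y)=\|w\|_V$.

We first compare $v$ with $u$. Let $\chi$ be the piecewise linear function which is $0$ for $|t|\le2\delta$ and $1$ for $|t|\ge4\delta$. Then $v=u+\widehat\omega*u$, where
\[\omega(t)=\chi(t)\frac{(1-e^{iy})e^{i(t-y)}}{1-e^{i(t-y)}}.\]
We have $|\omega|\le C\delta/|t|$ and $|\omega'|\le C\delta/t^2$, so $\|\omega\|_2^2+\delta^2\|\omega'\|_2^2\le C\delta$. The Cauchy-Schwarz inequality with the weight $1+\delta^2n^2$ gives $\sum|\widehat\omega(n)|\le C$. Thus $\|v\|_V\le C\|u\|_V$.

Next, let $\kappa(t)=(1-|t|/\delta)^+$. Then $\sum\widehat\kappa(s)=1$ and $|\widehat\kappa(s)|\le C\delta(1+\delta|s|)^{-2}$. Since $\kappa f=0$, we have $\widehat\kappa*v=0$, that is,
\[v(n)=\sum_s\widehat\kappa(s)\big(v(n)-v(n-s)\big).\]
Divide $\mathbb Z$ into blocks $J$ of $\lceil1/\delta\rceil$ consecutive integers, and let $n_J$ maximize $|v|$ on $J$. For fixed $s$, the intervals with endpoints $n_J$ and $n_J-s$ split into at most $2+\delta|s|$ families of disjoint intervals. By Minkowski's inequality,
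\begin{equation}\label{blocks}
\Big(\sum_J\max_J|v|^r\Big)^{1/r}\le\sum_s|\widehat\kappa(s)|(2+\delta|s|)^{1/r}\|v\|_V\le C\|v\|_V.
\end{equation}

Finally, for an increasing sequence $n_k$ put $d_k=\min(2,\delta(n_k-n_{k-1}))$. Then
\[|w(n_k)-w(n_{k-1})|\le|v(n_k)-v(n_{k-1})|+d_k|v(n_{k-1})|.\]
The sum of the $d_k$ with $n_{k-1}$ in a given block is at most $3$. So \eqref{blocks} gives $\|w\|_V\le C\|v\|_V$.
\end{proof}

Let $\mathcal E_r$ be the set of functionals
\[g\mapsto\sum_{I\in\mathcal I}c_I\cdot\sum_{n\in I}\widehat g(n)e^{inx},\qquad c_I\in E,\quad\sum_I|c_I|^{r/(r-1)}\le1,\]
where $x$ is real and $\mathcal I$ is as in the definition of $\V_r$. The norm of $g$ in $\V_r$ is the supremum of $|\ell(g)|$ over $\ell\in\mathcal E_r$.

\begin{lemma}\label{weak}
There is $C_r\ge1$ such that $m(|F_\ell|>\lambda)\le C_r/\lambda$ for all $\lambda>0$ and all $\ell$ in the convex hull of $\mathcal E_r$.
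\end{lemma}

\begin{proof}
We may assume $\lambda\ge13$. The function $F=F_\ell$ is a polynomial, and there is a finitely supported probability measure $\mu$ with $|[f,F]|\le\int Wf\,d\mu$ for all $f\in L^2(E)$. Consider the maximal dyadic arcs $Q$ with $\mu(Q)>\lambda m(Q)$. They are disjoint, they carry $\mu$, and they satisfy $\mu(Q)\le2\lambda m(Q)$ and $\sum m(Q)\le1/\lambda$. In particular, each has length less than $1/2$.

Let $\Omega$ be the union of the concentric arcs $9Q$. If $f$ vanishes on $\Omega$, then Lemma \ref{harnack} and \eqref{carl} give
\[|[f,F]|\le\sum_Q\mu(Q)\sup_QWf\le C\lambda\int_{\bigcup Q}Wf\,dm\le C\lambda^{1/2}\|f\|_2.\]
Hence $\int_{\T\setminus\Omega}|F(\overline\z)|^2dm\le C\lambda$. Since $m(\Omega)\le9/\lambda$, Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}(a)]
Put $r_k=2+1/k$ and $\epsilon_k=4^{-k}/C_{r_k}$ for $k\geq 1$. Let $X$ be the Banach space of $E$-valued functions with the norm $\sup_k\epsilon_k\|f\|_{\V_{r_k}}$. By the bipolar theorem, the convex hull of $\bigcup_k\epsilon_k\mathcal E_{r_k}$ is weak-star dense in the unit ball of $X_0^*$. For $\ell$ in this hull we have $|F_\ell|\le\sum\epsilon_k|F_k|$, where Lemma \ref{weak} applies to $F_k$ with $r=r_k$. Therefore
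\[m(|F_\ell|>\lambda)\le\sum_km(\epsilon_k|F_k|>2^{-k}\lambda)\le\frac1\lambda,\qquad \tau_R(F_\ell)=\int_R^\infty m(|F_\ell|>\lambda)\frac{d\lambda}{\lambda}\le\frac1R.\]
By \eqref{lsc} the last bound extends to the whole unit ball, so \eqref{U} holds. Corollary \ref{dense} shows that $X_0\cap\h$ is dense in $\h$. The Taylor partial sum operators are contractions on $X$, so the Taylor series of a function in $X_0$ converges in $X$. It therefore converges in every $\V_r$ with $r>2$.
\end{proof}

\subsection{Quadratic variation.}
Note that $\|g\|_\infty\le\|g\|_{\V_2}$. For scalar $u\in L^2$, put
\[\|u\|_*=\sup\{|\langle g,u\rangle_{L^2}|:\|g\|_{\V_2}\le1\}\le\|u\|_2.\]
The next lemma reflects the fact that the Cornu spiral has infinite quadratic variation.

\begin{lemma}\label{chirp}
If $B(z)=z(z-\frac12)/(1-\frac z2)$, then $\|B^N\|_*\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $B(e^{ix})=e^{i\varphi(x)}$. Then $\varphi'(x)=1+3/(5-4\cos x)$, so $\varphi''\ne0$ on $(0,\pi)$ and on $(-\pi,0)$. Since $\|\cdot\|_*\le\|\cdot\|_2$, it suffices to show that $\|\chi e^{iN\varphi}\|_*\to0$ for real smooth $\chi$ with compact support in one of these intervals. Let $J$ be a compact subinterval containing the support of $\chi$ in its interior, and let $\sigma$ be the sign of $\varphi''$ on $J$.

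Fix an integer $S$, and set
\[I_s=\big[\sqrt{4\pi s},\sqrt{4\pi s+2}\,\big],\qquad\gamma=\sum_{s=1}^S|I_s|\,1_{I_s},\qquad A=\sum_{s=1}^S|I_s|^2.\]
Then $A\to\infty$ as $S\to\infty$. Since $\cos(y^2/2)\ge1/2$ on each $I_s$, the number $\Lambda=\int\gamma(y)e^{-i\sigma y^2/2}dy$ satisfies $|\Lambda|\ge A/2$. For $n\in\mathbb Z$, define
\[\alpha_N(n)=\int\chi(x)\,\gamma\Big(\frac{N\varphi'(x)-n}{\sqrt{N|\varphi''(x)|}}\Big)e^{i(nx-N\varphi(x))}dx,\qquad\beta_N(n)=\int\chi(x)e^{i(nx-N\varphi(x))}dx.\]
For fixed $x$, the factor involving $\gamma$ is a step function of $n$ with heights $|I_s|$. Hence, for $g\in\V_2$,
\begin{equation}\label{alpha}
\Big|\sum_{n\ge0}\widehat g(n)\alpha_N(n)\Big|\le A^{1/2}\|g\|_{\V_2}\int|\chi|\,dx,
\qquad\sum_{n\ge0}\widehat g(n)\beta_N(n)=2\pi\langle g,\chi e^{iN\varphi}\rangle_{L^2}.
\end{equation}

If $n\notin N\varphi'(J)$, then $|N\varphi'-n|\ge c(N+|n|)$ on the support of $\chi$. For such $n$ we have $\alpha_N(n)=0$ when $N$ is large, and $\beta_N(n)=O((N+|n|)^{-1})$ by integration by parts.

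Each of the remaining $O(N)$ integers has the form $n=N\varphi'(x_n)$ with $x_n\in J$. Put
\[d_N(n)=(N|\varphi''(x_n)|)^{-1/2}\chi(x_n)e^{i(nx_n-N\varphi(x_n))},\]
and substitute $x=x_n+y(N|\varphi''(x_n)|)^{-1/2}$ in $\alpha_N(n)$. The integrand is supported in a fixed bounded range of $y$. There the argument of $\gamma$ is $\sigma y+O(N^{-1/2})$, and the phase is $nx_n-N\varphi(x_n)-\sigma y^2/2+O(N^{-1/2})$. So, uniformly in $n$,
\[\alpha_N(n)=\Lambda\,d_N(n)+o(N^{-1/2}).\]
The method of stationary phase \cite[Section 7.7]{horm} gives, also uniformly,
\[\beta_N(n)=\Lambda_0\,d_N(n)+o(N^{-1/2}),\qquad\Lambda_0=\sqrt{2\pi}\,e^{-i\sigma\pi/4}.\]
It follows that $\beta_N-(\Lambda_0/\Lambda)\alpha_N\to0$ in $\ell^2(\mathbb Z)$. By \eqref{alpha} we get $\limsup_N\|\chi e^{iN\varphi}\|_*\le CA^{-1/2}$, with $C$ independent of $S$. Let $S\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}(b)]
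For a positive measure $\nu$ on $\T$, let $S_\nu(z)=\exp(-\int\frac{\z+z}{\z-z}\,d\nu(\z))$. Give the probability measures the weak-star topology. The map $\nu\mapsto S_\nu$ is continuous into the unit ball of $H^2$ with its weak topology, and $\|S_\nu\|_2=1$ exactly when $\nu$ is singular. Hence the singular probability measures form a $G_\delta$ set $\mathcal S$ in a compact metric space, and on $\mathcal S$ the map is norm continuous. Consequently the sets
\[G_k=\{\nu\in\mathcal S:\|1-S_\nu h\|_*<1/k\text{ for some }h\in H^\infty\}\]
are open in the Baire space $\mathcal S$.

We claim that they are dense. Let $\sigma_N$ be the Clark measure of $B^N$, defined by
\[\frac{1+B^N(z)}{1-B^N(z)}=\int\frac{\z+z}{\z-z}\,d\sigma_N(\z).\]
Then $\sigma_N\in\mathcal S$ and $\sigma_N\to m$. Any non-empty open set of probability measures contains a measure $w\,dm$ with $w$ continuous. For large $N$ it therefore contains $\nu_N=w\,d\sigma_N/\int w\,d\sigma_N$, and $\nu_N\le c\sigma_N$ with $c=2\|w\|_\infty$. Write $e^c\exp(-c\frac{1+z}{1-z})=1+\sum_{j\ge1}s_jz^j$, and let $h_N=e^cS_{c\sigma_N-\nu_N}\in H^\infty$. Then $S_{\nu_N}h_N=1+\sum_js_jB^{Nj}$. The powers of $B$ are orthonormal, so for every $M$,
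\[\|1-S_{\nu_N}h_N\|_*\le\sum_{j\le M}|s_j|\,\|B^{Nj}\|_*+\Big(\sum_{j>M}|s_j|^2\Big)^{1/2}.\]
By Lemma \ref{chirp}, the left-hand side tends to zero as $N\to\infty$. Thus $\nu_N\in G_k$ for large $N$, which proves the claim.

Choose $\nu\in\bigcap_kG_k$ and put $\theta=S_\nu$. If $g\in K_\theta\cap\V_2$, then $g(0)=\langle g,1-\theta h\rangle_{L^2}$ for every $h\in H^\infty$, and so $g(0)=0$. Since $K_\theta\cap\V_2$ is invariant under $L$, all Taylor coefficients of $g$ vanish.
\end{proof}

\subsection{$M_z$-invariant subspaces of infinite index.}
For finite index and disk algebra coefficients, the next result is Corollary 1.2 of \cite{am}, where the infinite index case is left open. The reduction to a vector-valued space is taken from that paper.

\begin{cor}\label{index}
Let $\h$ satisfy (A.1)-(A.3) and be invariant under $M_zf=zf$. Let $\M\neq\{0\}$ be a closed $M_z$-invariant subspace, and let $(\varphi_i)$ be a finite or infinite orthonormal basis of $\M\ominus M_z\M$. Then the functions in $\M$ of the form $\sum_i\varphi_iu_i$, where $u=(u_i)$ is analytic in $\D$ and continuous on $\overline\D$ as an $\ell^2$-valued function, are dense in $\M$. One may also require that $u\in\V_r$ for all $r>2$.
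\end{cor}

\begin{proof}
Since $\|zf\|\ge\|f\|$, the space $M_z\M$ is closed. Let $P$ be the projection of $\M$ onto $\M\ominus M_z\M$, and put $Af=L(f-Pf)$. Then $Af\in\M$, $f=Pf+zAf$ and $\|Pf\|^2+\|Af\|^2\le\|f\|^2$. Hence
\[u_f(z)=\sum_{n\ge0}z^n\big(\langle A^nf,\varphi_i\rangle\big)_i\]
belongs to $H^2(E)$, with $\|u_f\|_2\le\|f\|$ and $u_{Af}=Lu_f$. Iterating $f=Pf+zAf$, we get
\[f(z)=\sum_nz^n(PA^nf)(z)=\sum_i\varphi_i(z)u_{f,i}(z),\qquad z\in\D.\]
So $f\mapsto u_f$ is injective. Its range, with the norm of $\M$, satisfies the hypotheses of Theorem \ref{var}(a), and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aleks} {\sc A.~B. Aleksandrov}, {\em Invariant subspaces of shift operators. An axiomatic approach}, Zap. Nauchn. Sem. LOMI, 113 (1981), pp.~7--26.

\bibitem{am0} {\sc A.~Aleman and B.~Malman}, {\em Density of disk algebra functions in de Branges-Rovnyak spaces}, C. R. Math. Acad. Sci. Paris, 355 (2017), pp.~871--875.

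\bibitem{am} {\sc A.~Aleman and B.~Malman}, {\em Hilbert spaces of analytic functions with a contractive backward shift}, J. Funct. Anal., 277 (2019). Numbering refers to arXiv:1805.11842.

\bibitem{afs} {\sc J.~M. Anderson, J.~L. Fern\'andez and A.~L. Shields}, {\em Inner functions and cyclic vectors in the Bloch space}, Trans. Amer. Math. Soc., 323 (1991), pp.~429--448.

\bibitem{ds} {\sc A.~Dayan and D.~Seco}, {\em On the cyclic behavior of singular inner functions in Besov and sequence spaces}, arXiv:2504.05208.

\bibitem{ddu} {\sc F.~Di Plinio, Y.~Q. Do and G.~N. Uraltsev}, {\em Positive sparse domination of variational Carleson operators}, arXiv:1612.03028.

\bibitem{dss} {\sc R.~G. Douglas, H.~S. Shapiro and A.~L. Shields}, {\em Cyclic vectors and invariant subspaces for the backward shift operator}, Ann. Inst. Fourier, 20 (1970), pp.~37--76.

\bibitem{duren} {\sc P.~L. Duren}, {\em Theory of $H^p$ spaces}, Academic Press, 1970.

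\bibitem{gs} {\sc R.~M. Gethner and J.~H. Shapiro}, {\em Universal vectors for operators on spaces of holomorphic functions}, Proc. Amer. Math. Soc., 100 (1987), pp.~281--288.

\bibitem{horm} {\sc L.~H\"ormander}, {\em The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{lim} {\sc A.~Limani}, {\em Fourier coefficients of normalized Cauchy transforms}, arXiv:2410.19581.

\bibitem{lm1} {\sc A.~Limani and B.~Malman}, {\em An abstract approach to approximations in spaces of pseudocontinuable functions}, arXiv:2106.09828.

\bibitem{lm2} {\sc A.~Limani and B.~Malman}, {\em On model spaces and density of functions smooth on the boundary}, arXiv:2101.01746.

\bibitem{osttw} {\sc R.~Oberlin, A.~Seeger, T.~Tao, C.~Thiele and J.~Wright}, {\em A variation norm Carleson theorem}, J. Eur. Math. Soc., 14 (2012), pp.~421--464.

\bibitem{nf} {\sc B.~Sz.-Nagy, C.~Foias, H.~Bercovici and L.~K\'erchy}, {\em Harmonic analysis of operators on Hilbert space}, second ed., Springer, 2010.

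\bibitem{vin} {\sc S.~A. Vinogradov}, {\em Convergence almost everywhere of Fourier series of functions in $L^2$ and the behavior of the coefficients of uniformly convergent Fourier series}, Dokl. Akad. Nauk SSSR, 230 (1976), pp.~508--511.

\end{thebibliography}
\end{document}
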